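\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nm}{n_{\max}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof of quasi-invariance for the third order NLS]
{An elementary proof of quasi-invariance of Gaussian measures
for the cubic NLS with third order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oh, Tsutsumi, and Tzvetkov that
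the Gaussian measures $\mu_s$ are quasi-invariant under the non-resonant
cubic Schr\"odinger equation with third order dispersion on the circle.
One argument covers the whole range $s>\frac12$. It rests on Liouville's
theorem and on a single quadrilinear inequality, proved by integration
in time and Cauchy--Schwarz. It needs no gauge transformations,
estimates in Fourier restriction spaces, or large deviation bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cubic NLS with third order dispersion}

This note concerns the Cauchy problem
\begin{equation}\label{NLS}
Lu=|u|^2u,\qquad u|_{t=0}=u_0,\qquad
L:=i\partial_t-i\partial_x^3-\beta\partial_x^2,
\end{equation}
on $\T=\R/(2\pi\Z)$, a model for short pulses in optical fibers.
Throughout, the real number $\beta$ satisfies the non-resonance condition
$\frac23\beta\notin\Z$. We give $\T$ total measure $1$ and write
$\jb{x}=(1+x^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum_n\jb{n}^{2s}|\ft f_n|^2$.
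The only fact about \eqref{NLS} that we quote is the existence of its
solutions.

\begin{proposition}[Miyaji--Tsutsumi \cite{MT}]\label{PROP:exist}
For every $u_0\in L^2(\T)$, the problem \eqref{NLS} has a solution
$u\in C(\R;L^2(\T))\cap L^4_{\mathrm{loc}}(\R\times\T)$.
\end{proposition}

See Theorem 1.1 and Proposition 2.4 in \cite{MT}. Solutions in this class
are unique, as Proposition \ref{PROP:main}\,(ii) below shows again. The maps
$\Phi(t):u_0\mapsto u(t)$ therefore form a group.

The dispersion relation of \eqref{NLS} is $\omega(n)=n^3-\beta n^2$, in the
sense that
\begin{equation}\label{Fourier}
\partial_t\ft v_n=-i\omega(n)\ft v_n-i\,\ft{(Lv)}_n .
\end{equation}
The symbol $\bar n$ always denotes a quadruple $(n_1,n_2,n_3,n_4)\in\Z^4$
with $n_1+n_3=n_2+n_4$. To it we attach
\[
a=n_2-n_1,\qquad b=n_4-n_1,\qquad k=n_1+n_3,\qquad \nm=\max_j|n_j|,
\]
and we put $\Gamma=\{\bar n: ab\ne0\}$. Since $n_3=n_1+a+b$, every
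$f\in C^2(\R)$ satisfies
\begin{equation}\label{diff}
f(n_1)-f(n_2)+f(n_3)-f(n_4)
=ab\int_0^1\!\!\int_0^1f''(n_1+\theta a+\theta'b)\,d\theta\,d\theta'.
\end{equation}
For $f=\omega$, this is the phase function
$\phi(\bar n)=ab\,(3k-2\beta)$. Non-resonance enters only through the bound
\begin{equation}\label{phase}
|\phi(\bar n)|\gtrsim|ab|\,\jb{k}.
\end{equation}

\subsection{Transport of the Gaussian measures}

For $s>\frac12$, let $\mu_s$ be the law on $L^2(\T)$ of the random series
\[
\sum_{n\in\Z}\frac{g_n}{\jb{n}^s}e^{inx},
\]
where the real and imaginary parts of the $g_n$ are independent standard
real Gaussians. For $\sigma<s-\frac12$, the squared $H^\sigma$-norm of the
series has finite expectation, so $\mu_s(H^\sigma)=1$. We prove the
following theorem.

\begin{theorem}\label{THM}
Let $\frac23\beta\notin\Z$ and $s>\frac12$. Then $\mu_s$ is quasi-invariant
under \eqref{NLS}: for every $t\in\R$, the measures $\Phi(t)_*\mu_s$ and
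$\mu_s$ are mutually absolutely continuous.
\end{theorem}

The statement is known, and our contribution is the proof. It belongs to a
line of work begun by Tzvetkov \cite{Tz}, and it has been reached in two
ways.

\smallskip
\noindent$\bullet$ \textbf{Smoothing of the flow map.}
The case $s>\frac34$ is the main theorem of Oh, Tsutsumi, and Tzvetkov
\cite{OTT}. After gauge transformations and normal form reductions, which
differ for $s>1$ and $s\le1$, they show that the nonlinear part of the flow
gains more than one derivative. They then apply Ramer's theorem \cite{Ra},
which requires Hilbert--Schmidt bounds for the linearized flow.

\smallskip
\noindent$\bullet$ \textbf{Explicit densities.}
Debussche and Tsutsumi \cite{DT} gave a simpler proof for
$\frac12<s\le1$, referring to \cite{OTT} for $s>1$. For the truncated
equation, the density of the transported measure is the exponential of an
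increment of the $H^s$-energy. They estimate this increment by a case
analysis of quadrilinear and six-linear sums, using the well-posedness
theory in the Fourier restriction spaces $X^{s,b}$. A large deviation
estimate then bounds the density in $L^p$.

For the fractional NLS, Forlano and Seong \cite{FS} refined this method in
two respects that we adopt. They symmetrize the increment and apply
\eqref{diff}. They also observe, building on Planchon, Tzvetkov, and
Visciglia \cite{PTV}, that a deterministic bound on bounded sets can replace
the $L^p$-bound. Their energy estimates still rely on $X^{s,b}$ spaces and
Strichartz estimates.

\smallskip
We follow the second route, but replace all of its dispersive analysis by
one inequality, Lemma \ref{LEM:key}. The inequality holds for an arbitrary
function $v$, and it involves $Lv$ only through the supremum of its Fourier
coefficients. We apply it to three functions built from the solution $u_N$
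of the truncated equation.
\begin{itemize}
\item For $v=u_N$, it gives a space-time $L^4$-bound in terms of the mass.
\item For $v=\jb{\partial_x}^\sigma u_N$, it controls the increment of the
$H^{\sigma+2/3}$-energy by the $H^\sigma$-norm. This also gives the
propagation of regularity, by induction.
\item For $v=u_N-P_Nu$, it gives the convergence of $u_N$ to $u$.
\end{itemize}
The gain of $\frac23$ of a derivative exceeds the $\frac12$ that a typical
sample of $\mu_s$ lacks, and the theorem follows. No six-linear sum appears,
and we do not import uniform bounds or approximation results for the
truncated equation.

\begin{remark}
The other ingredients also have a history. Integration by parts in time, as
a source of smoothing or a substitute for $X^{s,b}$ spaces, is developed in
\cite{TT,BIT,GKO}. It was used for quasi-invariance in \cite{OTz,OTT}, where
the cubic term is likewise measured by the supremum of its Fourier
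coefficients. Periodic $L^4$-bounds are classical \cite{Bo,MT}, and deriving
them from the time derivative of a quartic expression is in the spirit of
interaction Morawetz estimates; see for example \cite{IT}. Our passage to the
limit with continuous test functions resembles that of Tolomeo and Visciglia
\cite[Section 2]{TV}.
\end{remark}

\begin{remark}
Like the theorem of \cite{OTT}, Theorem \ref{THM} is qualitative. We do not
reprove the additional results of \cite{DT} on the formula for the density
and its integrability.
\end{remark}

Implicit constants below may depend on $\beta$ and on the Sobolev indices,
but never on $N$.

\section{Proof of Theorem \ref{THM}}

Let $I=[-1,1]$. Let $P_N$ be the Fourier projection onto
$E_N=\operatorname{span}\{e^{inx}:|n|\le N\}$. We use M.~Riesz's theorem
\cite[Chapter VII]{Zy}: the operators $P_N$ are uniformly bounded on
$L^4(\T)$, and $P_Nf\to f$ in $L^4(\T)$ for each $f\in L^4(\T)$. We also use
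the inequality
\begin{equation}\label{cubic}
\big||z|^2z-|z'|^2z'\big|\le2(|z|^2+|z'|^2)\,|z-z'|,\qquad z,z'\in\C.
\end{equation}

\subsection{Reduction to a deterministic statement}

For $u_0\in L^2(\T)$ and an integer $N\ge1$, let $u_N$ be the $E_N$-valued
solution of
\begin{equation}\label{trunc}
Lu_N=P_N(|u_N|^2u_N),\qquad u_N(0)=P_Nu_0 .
\end{equation}
This is a Hamiltonian ODE on $E_N$, with Hamiltonian
$\sum_n\omega(n)|\ft f_n|^2+\frac12\|f\|_{L^4}^4$, and it conserves the
$L^2$-norm. Its flow $\Phi_N(t)$ is therefore global and, by Liouville's
theorem, preserves Lebesgue measure on $E_N$. Define
\[
D_s(u_0)=\sup_{N}\,\sup_{t\in I}\,
\Big|\|u_N(t)\|_{H^s}^2-\|u_N(0)\|_{H^s}^2\Big|\in[0,\infty].
\]
As a supremum of continuous functions on $L^2(\T)$, $D_s$ is Borel.

\begin{proposition}\label{PROP:main}
\textup{(i)} Let $s\ge0$ and $\sigma=\max(s-\frac23,0)$. Then
$D_s(u_0)<\infty$ for every $u_0\in H^\sigma(\T)$.

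\noindent
\textup{(ii)} If $u\in C(I;L^2(\T))\cap L^4(I\times\T)$ solves \eqref{NLS},
then $u_N(t)\to u(t)$ in $L^2(\T)$ for every $t\in I$.
\end{proposition}

We first deduce the theorem, and prove the proposition in the next three
subsections.

\begin{proof}[Proof of Theorem \ref{THM}]
Fix $t\in I$. By (ii), $\Phi(t)$ is a pointwise limit of continuous maps,
and so it is Borel. Since $\max(s-\frac23,0)<s-\frac12$, part (i) shows that
$h=e^{-D_s/2}\le1$ is positive $\mu_s$-almost everywhere.

Let $G\ge0$ be bounded and continuous on $L^2(\T)$. The law of $P_Nu_0$
under $\mu_s$ is $c_Ne^{-\frac12\|f\|_{H^s}^2}df$, where $df$ is Lebesgue
measure on $E_N$. By the definition of $h$ and Liouville's theorem,
\begin{align*}
\int G(u_N(t))\,h(u_0)\,d\mu_s(u_0)
&\le c_N\int_{E_N}G(\Phi_N(t)f)\,e^{-\frac12\|\Phi_N(t)f\|_{H^s}^2}\,df\\
&=\int G(P_Nu_0)\,d\mu_s(u_0).
\end{align*}
Let $N\to\infty$. Part (ii) and dominated convergence give
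$\int(G\circ\Phi(t))\,h\,d\mu_s\le\int G\,d\mu_s$. Hence
\[
\Phi(t)_*(h\mu_s)\le\mu_s ,
\]
first on open sets by monotone convergence, and then on Borel sets by outer
regularity. As $h>0$ almost everywhere, $\Phi(t)_*\mu_s\ll\mu_s$. The group
property extends this to all $t\in\R$. It also gives
$\mu_s=\Phi(t)_*\Phi(-t)_*\mu_s\ll\Phi(t)_*\mu_s$.
\end{proof}

\subsection{The quadrilinear estimate}

Let $J\subset I$ be a compact interval and let $v:J\to E_N$ be absolutely
continuous. Write
$p_{\bar n}(v)=\ft v_{n_1}\cj{\ft v_{n_2}}\,\ft v_{n_3}\cj{\ft v_{n_4}}$ and
\[
X=\sup_{t\in J}\|v(t)\|_{L^2},\qquad
Y=\int_J\sup_{n}\big|\ft{(Lv)}_n(t)\big|\,dt .
\]

\begin{lemma}\label{LEM:key}
Uniformly in $J$, $N$, and $v$, we have
\begin{equation}\label{key}
\sum_{\bar n\in\Gamma}\Big(1+\frac{|ab|}{\nm^{2/3}}\Big)
\bigg|\int_Jp_{\bar n}(v)\,dt\bigg|\les X^3(X+Y).
\end{equation}
In particular,
\begin{equation}\label{L4}
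\|v\|_{L^4(J\times\T)}^4\les X^3(X+Y).
\end{equation}
\end{lemma}

\begin{proof}
Put $m(\bar n)=(1+|ab|\,\nm^{-2/3})/|\phi(\bar n)|$ on $\Gamma$. We claim
that every nonnegative sequence $c$ satisfies
\begin{equation}\label{sum}
\sum_{\Gamma}m(\bar n)\,c_{n_2}c_{n_3}c_{n_4}\les\|c\|_{\ell^2}^3 .
\end{equation}
Each of the triples $(a,b,k)$ and $(n_2,n_3,n_4)$ determines $\bar n$. Thus
$\sum_\Gamma|\phi|^{-2}<\infty$ by \eqref{phase}, and Cauchy--Schwarz bounds
the contribution of the term $1/|\phi|$ of $m$. For the other term, use
\eqref{phase} and $\jb{k}+|n_3|\le4\nm$. Its contribution is at most a
constant times
\[
\sum_k\frac1{\jb{k}}
\sum_{n_3}\frac{c_{n_3}}{(\jb{k}+|n_3|)^{2/3}}
\sum_{n_2}c_{n_2}c_{k-n_2}
\les\sum_k\frac{\|c\|_{\ell^2}^3}{\jb{k}^{7/6}},
\]
by Cauchy--Schwarz in $n_2$ and in $n_3$. This proves \eqref{sum}. Both
$\Gamma$ and $m$ are invariant under cyclic permutations of
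$(n_1,n_2,n_3,n_4)$, so \eqref{sum} holds for any three of the four indices.

By \eqref{Fourier} and the product rule,
\[
|\partial_tp_{\bar n}+i\phi(\bar n)p_{\bar n}|
\le\sup_n\big|\ft{(Lv)}_n\big|\sum_{j=1}^4\prod_{l\ne j}|\ft v_{n_l}| .
\]
Integrate over $J$, and use $|\ft v_{n_1}|\le X$ at the two endpoints:
\[
|\phi(\bar n)|\,\bigg|\int_Jp_{\bar n}\,dt\bigg|
\le X\sum_{t\in\partial J}\prod_{l\ne1}|\ft v_{n_l}(t)|
+\int_J\sup_n\big|\ft{(Lv)}_n\big|
\sum_{j=1}^4\prod_{l\ne j}|\ft v_{n_l}|\,dt .
\]
Multiplying by $m(\bar n)$ and summing with \eqref{sum} gives \eqref{key}.

Finally, $\|v(t)\|_{L^4}^4=\sum_{\bar n}p_{\bar n}(v(t))$, and the terms with
$ab=0$ add up to at most $2\|v(t)\|_{L^2}^4$. Hence \eqref{L4} follows from
\eqref{key}.
\end{proof}

As a first application, take $v=u_N$ and $J=I$. Set $M=\|u_0\|_{L^2}$ and
$A=\|u_N\|_{L^4(I\times\T)}^2<\infty$. Then $X\le M$, and H\"older's
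inequality gives
\[
Y\le\int_I\|u_N\|_{L^3}^3\,dt\le M\int_I\|u_N\|_{L^4}^2\,dt\les MA .
\]
So \eqref{L4} yields $A^2\les M^4(1+A)$, and therefore
\begin{equation}\label{apriori}
\sup_N\|u_N\|_{L^4(I\times\T)}^2\les M^2+M^4 .
\end{equation}

\subsection{The energy estimate}

Let $s\ge0$ and $\sigma=\max(s-\frac23,0)$, and put
\[
\Psi(\bar n)=\jb{n_1}^{2s}-\jb{n_2}^{2s}+\jb{n_3}^{2s}-\jb{n_4}^{2s}.
\]
We need one bound for this symbol and one for the cubic term.

\begin{lemma}\label{LEM:aux}
For $\bar n\in\Gamma$ and every trigonometric polynomial $f$,
\begin{align}
|\Psi(\bar n)|&\les\frac{|ab|}{\nm^{2/3}}\prod_{j=1}^4\jb{n_j}^\sigma,
\label{symbol}\\
\sup_n\,\jb{n}^\sigma\big|\ft{(|f|^2f)}_n\big|
&\les\|f\|_{L^4}^2\|f\|_{H^\sigma}.
\label{product}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{diff} to $\jb{x}^{2s}$, whose second derivative is
$O(\jb{x}^{2\sigma-2/3})$. The point $x=n_1+\theta a+\theta'b$ lies in the
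convex hull of the $n_j$, an interval of length $|a|+|b|$. In particular
$|x|\le\nm$, so
\[
|\Psi(\bar n)|\les|ab|\,\nm^{2\sigma}
\int_0^1\!\!\int_0^1|x|^{-2/3}\,d\theta\,d\theta'.
\]
The double integral is $O(\nm^{-2/3})$. Indeed, if $|a|+|b|\le\nm/2$, then
$|x|\ge\nm/2$. Otherwise we may assume $|a|>\nm/4$, and the integral in
$\theta$ is at most $|a|^{-1}\int_{-|a|}^{|a|}|y|^{-2/3}dy=6|a|^{-2/3}$.
Since $n_1+n_3=n_2+n_4$, at least two of the $|n_j|$ are $\ge\nm/3$. Hence
$\nm^{2\sigma}\les\prod_j\jb{n_j}^\sigma$, and \eqref{symbol} follows.

For \eqref{product}, fix $n$. Let $g=P_{|n|/4}f$ if $n\ne0$, and $g=0$ if
$n=0$. The $n$th Fourier coefficient of $|g|^2g$ vanishes. By \eqref{cubic}
and M.~Riesz's theorem,
\[
\big|\ft{(|f|^2f)}_n\big|\le\big\||f|^2f-|g|^2g\big\|_{L^1}
\les\|f\|_{L^4}^2\|f-g\|_{L^2}
\les\jb{n}^{-\sigma}\|f\|_{L^4}^2\|f\|_{H^\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:main}\,\textup{(i)}]
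By \eqref{Fourier} and \eqref{trunc},
\begin{equation}\label{energy}
\frac{d}{dt}\|u_N\|_{H^s}^2
=2\sum_{\bar n}\jb{n_4}^{2s}\Im p_{\bar n}(u_N)
=-\frac12\sum_{\Gamma}\Psi(\bar n)\Im p_{\bar n}(u_N).
\end{equation}
The second equality holds because shifting the four indices cyclically by
one place conjugates $p_{\bar n}$, and because $\Psi=0$ outside $\Gamma$.

Apply Lemma \ref{LEM:key} on $J=I$ to $v=\jb{\partial_x}^\sigma u_N$, for
which $p_{\bar n}(v)=p_{\bar n}(u_N)\prod_j\jb{n_j}^\sigma$. The definition
of $D_\sigma$ gives $X^2\le\|u_0\|_{H^\sigma}^2+D_\sigma(u_0)$. By
\eqref{product} and \eqref{apriori}, $Y\les(M^2+M^4)X$. Integrating
\eqref{energy} between $0$ and $t\in I$ and using \eqref{symbol}, we arrive
at the left side of \eqref{key} on the subinterval with endpoints $0$ and
$t$, where the same bounds for $X$ and $Y$ hold. Therefore
\[
D_s(u_0)\les(1+M^4)\big(\|u_0\|_{H^\sigma}^2+D_\sigma(u_0)\big)^2 .
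\]
Conservation of mass means that $D_0=0$, which settles $s\le\frac23$. For
$s>\frac23$ we have $\sigma=s-\frac23$, and the claim follows by induction
on $\lceil 3s/2\rceil$.
\end{proof}

\subsection{Convergence of the truncated solutions}

What remains is the usual $L^4$ stability argument, with \eqref{L4} in the
role of the Strichartz estimate.

\begin{proof}[Proof of Proposition \ref{PROP:main}\,\textup{(ii)}]
Since $|u|^2u\in L^{4/3}(I\times\T)$, the function $v=u_N-P_Nu$ is absolutely
continuous with values in $E_N$. It satisfies
\[
Lv=P_NF,\qquad v(0)=0,\qquad F:=|u_N|^2u_N-|u|^2u .
\]
Let $J\subset I$ be a compact interval and $t_0\in J$. Write $\|\cdot\|_q$
for the norm of $L^q(J\times\T)$. As $Y\le\|F\|_1\les\|F\|_{4/3}$, the bound
\eqref{L4} gives $\|v\|_4\les X+\|F\|_{4/3}$. The identity
$\frac{d}{dt}\|v\|_{L^2}^2=2\Im\int_\T F\cj v$ gives
$X^2\le\|v(t_0)\|_{L^2}^2+2\|F\|_{4/3}\|v\|_4$. Combining the two, we find
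$C_0=C_0(\beta)$ such that
\begin{equation}\label{stab}
X+\|v\|_4\le C_0\big(\|v(t_0)\|_{L^2}+\|F\|_{4/3}\big).
\end{equation}

Put $V=|u_N|^2+|u|^2$ and $\varepsilon_N=\|u-P_Nu\|_{L^4(I\times\T)}$. By
M.~Riesz's theorem and dominated convergence, $\varepsilon_N\to0$. By
\eqref{cubic} and H\"older's inequality,
$\|F\|_{4/3}\le2\|V\|_2(\|v\|_4+\varepsilon_N)$. If $\|V\|_2\le1/(4C_0)$,
then \eqref{stab} gives
\begin{equation}\label{step}
\sup_{t\in J}\|v(t)\|_{L^2}\le C_0\|v(t_0)\|_{L^2}+\varepsilon_N .
\end{equation}
By \eqref{apriori}, $V$ is bounded in $L^2(I\times\T)$ uniformly in $N$. So
$I$ can be divided into intervals on which $\|V\|_2\le1/(4C_0)$, and their
number can be bounded independently of $N$. Iterating \eqref{step} from
$v(0)=0$ gives $\sup_{t\in I}\|v(t)\|_{L^2}\le C\varepsilon_N$, with $C$
independent of $N$. Since $P_Nu(t)\to u(t)$ in $L^2(\T)$, we conclude that
$u_N(t)\to u(t)$.
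\end{proof}

\end{document}
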